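\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\Lmax}{L_{\max}}
\newcommand{\Lmed}{L_{\mathrm{med}}}

\title[Renormalization of a 1d quadratic Schr\"odinger model]{Renormalization of the 1d quadratic Schr\"odinger model with additive noise in the range $2H_0+H_1>\frac54$}
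\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $(i\partial_t-\Delta)u=|u|^2+\dot B$ on the circle, driven by a space-time fractional noise of index $(H_0,H_1)$. Deya, Fukuizumi and Thomann stated a renormalization theorem for it when $\frac74<2H_0+H_1<2$, $H_0>\frac12$ and $H_1>\frac14$. We prove such a theorem, with different counterterms, under the single condition $2H_0+H_1>\frac54$. This covers space-time white noise. For $2H_0+H_1\le\frac54$, we show that the underlying renormalized equation exhibits norm inflation in the small noise limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General considerations}

This paper deals with the model
\begin{equation}\label{eq:model}
\cL u:=(i\partial_t-\Delta)u=|u|^2+\dot B,\qquad u(0)=0,\qquad t\in\R,\ x\in\T=\R/2\pi\mathbb Z .
\end{equation}
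Here $\dot B$ is a real fractional noise with index $H_0\in(0,1)$ in time and $H_1\in(0,1)$ in space. White noise is the case $H_0=H_1=\frac12$. The sign of the nonlinearity can be changed through $u\mapsto-u$. We give $\T$ its normalized measure, write $u_k$ for the Fourier coefficients of $u$, and set $\Pi u=u-\int_\T u$. We let $\dot B^{(n)}$ be the approximation of the noise recalled in Section \ref{ss:noise}, and $\psi^{(n)}$ the solution of $\cL\psi^{(n)}=\dot B^{(n)}$. All equations have zero initial condition.

The renormalization of Schr\"odinger equations with rough random inputs goes back to Bourgain \cite{Bo96}. Forlano, Oh and Wang \cite{FOW} treated a cubic equation on $\T$ with almost white forcing, and Liu \cite{Liu} treated the nonlinearity $|u|^2-\int|u|^2$ on $\T^2$ with random data. In these two works the counterterm is a nonlinear function of the unknown. Deya, Fukuizumi and Thomann \cite{DFT} asked instead for counterterms determined by the noise, in the form
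\begin{equation}\label{eq:ren}
\cL u^{(n)}=\big[\overline{u^{(n)}}-\Lambda^{(n)}\big]u^{(n)}-\sigma^{(n)}+\dot B^{(n)},
\end{equation}
with a time process $\Lambda^{(n)}$ and a deterministic time function $\sigma^{(n)}$. Their main result \cite[Theorem 1.2]{DFT} asserts that local convergence can be achieved in this way when
\[
H_0>\tfrac12,\qquad H_1>\tfrac14,\qquad \tfrac74<2H_0+H_1<2 .
\]
They leave the range $\frac32<2H_0+H_1\le\frac74$ open and regard white noise as out of reach. Deya \cite{De} then showed that a first-order expansion in Bourgain spaces with time exponent $b>\frac12$ breaks down near white noise. We know of no convergence result beyond the range of \cite{DFT}.

Our analysis is centred on the \emph{projected equation}
\begin{equation}\label{eq:proj}
\cL U^{(n)}=\mathcal N(U^{(n)})+\dot B^{(n)},\qquad \mathcal N(U):=\Pi\Big[\Big(\overline U-\int_\T\overline U\Big)U\Big].
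\end{equation}
Its Picard iterates are $U^{[0]}=\psi^{(n)}$ and $\cL U^{[J+1]}=\mathcal N(U^{[J]})+\dot B^{(n)}$. They are defined for all times, and each is a finite sum of multilinear integrals of $\dot B^{(n)}$. Set
\[
J_n=4^{n^2},\qquad \eps_n=e^{-J_n},\qquad M^{(n)}(t)=\big\|\Pi U^{[J_n]}(t)\big\|_{L^2(\T)}^2,
\]
and define
\begin{equation}\label{eq:counter}
\Lambda^{(n)}(t)=\overline{\psi^{(n)}_0(t)}+\frac{2M^{(n)}(t)}{\eps_n}\sin\frac t{\eps_n^4},\qquad
\sigma^{(n)}(t)=-\frac i{\eps_n^3}\cos\frac t{\eps_n^4}.
\end{equation}
Thus $\sigma^{(n)}$ is deterministic, and $\Lambda^{(n)}(t)$ is a polynomial functional of $\dot B^{(n)}$ between the times $0$ and $t$.

\begin{theorem}\label{thm:main}
Let $H_0,H_1\in(0,1)$ satisfy
\[
2H_0+H_1>\tfrac54,
\]
and fix $r<\min(2H_0+H_1-\frac32,\frac12)$. There is an almost surely positive time $T_0$ such that the following holds almost surely.

\smallskip\noindent
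$(i)$ The solutions $u^{(n)}$ of \eqref{eq:ren}, with the counterterms \eqref{eq:counter}, exist on $[-T_0,T_0]$ and converge to a limit $u$ in $\mathcal C([-T_0,T_0];H^{r-\frac12}(\T))$. Moreover, $u^{(n)}-\psi^{(n)}$ converges in $\mathcal C([-T_0,T_0];H^{r}(\T))$.

\smallskip\noindent
$(ii)$ The same is true, with the same limit, for the solutions of \eqref{eq:proj} and for those of
\begin{equation}\label{eq:lin}
\cL u^{(n)}=\Big[\overline{u^{(n)}}-\overline{\psi^{(n)}_0}\Big]u^{(n)}+\frac1{\eps_n}\int_\T\big(u^{(n)}-\psi^{(n)}\big)+\dot B^{(n)} .
\end{equation}
\end{theorem}

This contains the statement of \cite[Theorem 1.2]{DFT}, and the Sobolev exponents are those announced in \cite[Theorem 2.15]{DFT}. For white noise, $u$ is the sum of the linear solution and of a remainder that is continuous with values in $H^r$, where $r<0$ can be taken arbitrarily close to $0$.

The value $\frac54$ is a genuine threshold. We express this through stability in the small noise limit, in the spirit of Oh and Tzvetkov \cite{OT}. Let $U^{(n),a}$ solve \eqref{eq:proj} with the noise $a\dot B^{(n)}$.

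\begin{theorem}\label{thm:sharp}
$(i)$ Under the assumptions of Theorem \ref{thm:main}, there is $\beta>0$ such that, for every sequence $a_n\to0$, almost surely $U^{(n),a_n}$ exists on $[0,1]$ for large $n$ and tends to $0$ in $\mathcal C^\beta([0,1];H^{r-\frac12}(\T))$.

\smallskip\noindent
$(ii)$ Let $2H_0+H_1\le\frac54$. For every $\beta\in(0,1)$ there is a sequence $a_n\to0$ such that $U^{(n),a_n}$ exists on $[0,1]$ with probability tending to one and, for every $T\in(0,1]$, its first Fourier coefficient satisfies
\[
\big\|U^{(n),a_n}_1\big\|_{\mathcal C^\beta([0,T])}\longrightarrow\infty\quad\text{in probability.}
\]
In addition, for $a=1$, the first Fourier coefficient of $U^{[1]}-\psi^{(n)}$ is not tight in $\mathcal C([0,T])$ as $n\to\infty$.
\end{theorem}

Divergence of the second Picard iterate was used as an obstruction in related models in \cite{OO,Liu}. Item $(ii)$ also concerns the actual solutions. We do not prove that these diverge when $a=1$, and we do not exclude other renormalization procedures below $\frac54$.

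\begin{remark}
The oscillations in \eqref{eq:counter} are an averaging device: their product creates the drift $-M^{(n)}$. They fit \eqref{eq:proj} into the format \eqref{eq:ren}, at the price of a degree in the noise that grows with $n$. Equation \eqref{eq:lin} is the simpler explicit renormalization. Its coefficients are at most linear in the noise, but one counterterm acts on the mean of $u$.
\end{remark}

\begin{remark}\label{rk:gap}
We use no result of \cite{DFT}, and we make no claim about the counterterms $\Lambda^{(n)}=\overline{\psi_0^{(n)}}$ and $\sigma^{(n)}=\E\|\Pi\psi^{(n)}\|_{L^2}^2$ chosen there. The proof in \cite{DFT} has a gap. Its Proposition 2.11 states that the operators $\cL^{(n),-}$, which send $z$ to the Duhamel integral of $\psi^{(n)}\overline z$, converge almost surely on a Bourgain space embedded in $\mathcal C(\R;L^2(\T))$. Take $z$ independent of $x$ and equal to $1$ on $[0,1]$. The Gaussian vectors $X^{(n)}=\int_0^1e^{it\Delta}\psi^{(n)}(t)\,dt$ would then be almost surely bounded in $L^2(\T)$, hence bounded in mean square. But keeping only the frequencies within $\frac14$ of $(k^2,k)$ in \eqref{eq:noise} gives $\E|X^{(n)}_k|^2\gtrsim k^{3-4H_0-2H_1}$ for $1\le k\le2^{n-1}$. The sum over $k$ is unbounded when $2H_0+H_1\le2$. The difficulty caused by the mean of the remainder was already noticed in \cite[Remark 1.2]{Liu}.
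\end{remark}

\subsection{Reformulation of the equation and main steps of the strategy}

For a function $f$ on $\R\times\T$ we set $\widehat f(k,\la)=\int e^{-i\la t}f_k(t)\,dt$, and we write $\jb x=1+|x|$. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and vanishing on $[2,\infty)$, and let
\[
IF(t)=-i\int_0^\infty\chi(t')F(t-t')\,dt'.
\]
This is a Fourier multiplier in time, whose symbol $m$ satisfies
\begin{equation}\label{eq:m}
|m(\la)|\lesssim\jb\la^{-1},\qquad m(\la)=-\la^{-1}+O(\la^{-2})\quad\text{for }|\la|\ge1 .
\end{equation}
If $F$ vanishes for $t<0$, then so does $IF$, and $IF(t)=-i\int_0^tF$ on $[0,1]$. For $T\in(0,1]$ we define
\[
\Psi=\Psi^{n,T}=I\big(\mathbf 1_{[0,T]}(t)e^{it\Delta}\dot B^{(n)}\big),\qquad
\cM(f,g)_k=\mathbf 1_{k\ne0}\sum_{j\neq0}e^{2ikjt}f_{k+j}\overline{g_j}.
\]
On $[0,T]$ we then have $U^{[J]}=e^{-it\Delta}(\Psi+z^{[J]})$, where
\begin{equation}\label{eq:iter}
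z^{[0]}=0,\qquad z^{[J+1]}=I\cM\big(\Psi+z^{[J]},\Psi+z^{[J]}\big).
\end{equation}

\emph{Step 1.} We estimate \eqref{eq:iter} in a Fourier restriction space \cite{Bo93} whose weight does not decay at very high modulation. Such a space contains $I\cM(\Psi,\Psi)$ in the whole range, unlike the spaces considered in \cite{De}. Weights depending on the modulation regime were used for deterministic quadratic equations by Bejenaru and Tao \cite{BT} and, on $\T$, by Kishimoto \cite{Ki}.

\emph{Step 2.} One interaction, from high frequencies of $\Psi$ and $z$ to a low frequency, is unbounded on that space. We treat it by inserting the equation for $z$ once more, as in paracontrolled calculus \cite{GIP,GKO}. The worst term then involves $\sum_p|\Psi_p|^2/p$, which is centred because of the symmetry $p\mapsto-p$.

\emph{Step 3.} At fixed $n$, we compare \eqref{eq:ren} and \eqref{eq:lin} with \eqref{eq:proj} by a classical averaging argument.

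\section{Main results}

\subsection{Approximation of the noise}\label{ss:noise}

We use the approximation of \cite[Section 2.2]{DFT}. Let $\widehat W$ be the Fourier transform of a real white noise on $\R^2$, and let $D_n=\{|\xi|\le4^n,\ |\eta|\le2^n\}$. For $n\ge1$ and $x\in[0,2\pi)$,
\begin{equation}\label{eq:noise}
\dot B^{(n)}(t,x)=c_H\int_{D_n}|\xi|^{\frac12-H_0}|\eta|^{\frac12-H_1}e^{i(t\xi+x\eta)}\,\widehat W(d\xi,d\eta).
\end{equation}
We also set $\dot B^{(0)}=0$. Let $\Xi_n$ be the $\mathcal C^2$ norm of \eqref{eq:noise} on $[-1,1]\times[0,2\pi]$. By Sobolev's inequality and the Borel--Cantelli lemma, almost surely $\Xi_n\le2^{Cn}$ for large $n$. Integrations by parts give, for $|t|\le1$,
\begin{equation}\label{eq:smooth}
|\dot B_k^{(n)}|+|\partial_t\dot B_k^{(n)}|\lesssim\frac{\Xi_n}{\jb k},\qquad|\psi^{(n)}_k|\lesssim\frac{\Xi_n}{\jb k^3},\qquad|\widehat\Psi(k,\la)|\lesssim\frac{\Xi_n}{\jb k\jb\la\jb{\la+k^2}} .
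\end{equation}
At fixed $n$, a solution means the unique mild solution that is continuous with values in the algebra $H^1(\T)$. It can be continued as long as its norm remains bounded.

\subsection{Function spaces}

The letters $N,L,K$ denote numbers in $\{1,2,4,\dots\}$. The \emph{block} $f_{N,L}$ is obtained by restricting $\widehat f$ to $N\le\jb k<2N$ and $L\le\jb\la<2L$. We call $L$ its modulation, and we write $\|\cdot\|$ for the norm of $L^2(\R\times\T)$. We use three weights:
\[
\begin{array}{c|ccc}
 & L\le N & N\le L\le N^2 & L\ge N^2\\ \hline
\omega(N,L) & N^{1/4} & L^{1/4} & N^{-1/2}L^{1/2}\\
\zeta(N,L)=L^{-1/2}\omega(N,L) & N^{1/4}L^{-1/2} & L^{-1/4} & N^{-1/2}\\
\gamma(N,L) & N^{1/4} & N^{-1/2}L^{3/4} & L^{1/2}
\end{array}
\]
As functions of $L$, $\omega$ and $\gamma$ are nondecreasing and $\zeta$ is nonincreasing. One reads from the table that
\begin{gather}
\max\big(N^{\frac14},N^{-\frac14}L^{\frac12},\omega\big)\le\gamma\le\min\big(L^{\frac34}\zeta,N^{\frac14}L^{\frac12}\big),\label{eq:W1}\\
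\min(1,N/L)^{\frac12}\,\omega\le N^{\frac14}.\label{eq:W2}
\end{gather}
Let $s\ge0$ and $\delta\in(0,\frac1{10}]$. Put $\nu=\delta/10$, $r=s-\frac14$, and
\begin{align*}
\|z\|_{Z^s}&=\sup_{N,L}N^s(NL)^\nu\frac{\|z_{N,L}\|}{\zeta(N,L)},&
\|G\|_{Y^s}&=\sup_{N,L}N^s\max\big(N^{\frac{3\nu}2}L^{-\nu},L^{\frac\nu4}\big)\frac{\|G_{N,L}\|}{\gamma(N,L)},\\
\|w\|_{E^r}&=\sup_{N,L}N^r(NL)^{\frac\nu8}\|w_{N,L}\|_{L^\infty_tL^2_x},&
|G|_\circ&=\sup_{L\le2^{-10}N^2}\frac{\|G_{N,L}\|}{\gamma(N,L)} .
\end{align*}
The maximum in the definition of $Y^s$ is at least $(NL)^{\nu/8}$. So \eqref{eq:m}, \eqref{eq:W1} and Bernstein's inequality give, with $\beta=\nu/20$,
\begin{equation}\label{eq:emb}
|G|_\circ+\|IG\|_{Z^{s+\nu/2}}+\|IG\|_{E^r}\lesssim\|G\|_{Y^s},\qquad
\|e^{-it\Delta}w\|_{\mathcal C^\beta(\R;H^r)}\lesssim\|w\|_{E^r}.
\end{equation}

The linear solution is measured differently. Let
\[
\mathsf e(N,L)=\begin{cases}N^{\frac14-s}L^{-1}&\text{if }L\le N^2/16,\\ (NL)^{-\frac12}&\text{otherwise},\end{cases}
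\qquad
\mathsf q(N,L)=N^{\frac14-s}\min(L,N^2)^{-\frac12}.
\]
We define $\|\Psi\|_\cP$ as the least $C$ such that, for all blocks,
\begin{equation}\label{eq:P}
\sup|\widehat{\Psi_{N,L}}|\le C(NL)^{-\delta}\mathsf e(N,L),\qquad
\|\Psi_{N,L}\|+\|e^{-it\Delta}\Psi_{N,L}\|_{L^\infty_{t,x}}\le C(NL)^{-\delta}N^{\frac12}\mathsf q(N,L).
\end{equation}
Note that $\mathsf e\lesssim\omega/L$ and that $\|\Psi\|_{E^{r-1/2}}\lesssim\|\Psi\|_\cP$.

\subsection{Stochastic tree-elements}

Let $c=2^{-20}$ and $A_N=\sum_{L\le cN}\Psi_{N,L}$. We isolate two parts of the products involving $\Psi$:
\[
\cS(\Psi,v)=\sum_N\sum_{N'\le N/16}\sum_{L'}\cM(A_N,v_{N',L'}),\qquad
\cB(\Psi,z)=\sum_N\sum_{K,L\le cN}\big[\cM(A_N,z)+\cM(z,A_N)\big]_{K,L}.
\]
The rest is $\cR(\Psi,z)=\cM(\Psi,z)+\cM(z,\Psi)-\cS(\Psi,z)-\cB(\Psi,z)$. The second-order objects we need are
\[
Q=\cM(\Psi,\Psi),\qquad Q^\circ=Q-\cS(\Psi,\Psi),\qquad R_N(t)=\sum_p\frac{|(A_N)_p(t)|^2}p .
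\]
We write $\bPsi=(\Psi,Q,Q^\circ,(R_N))$ and set
\[
[\bPsi]=\|IQ\|_{Z^s}+\|IQ\|_{E^r}+|Q^\circ|_\circ+\sup_NN^\delta\|R_N\|_{L^2(\R)},
\]
\[
\kappa(\bPsi)=\|\Psi\|_\cP+[\bPsi]^{\frac12},\qquad d(\bPsi,\bPsi')=\|\Psi-\Psi'\|_\cP+[\bPsi-\bPsi'].
\]

\begin{proposition}\label{prop:sto}
Assume that $0\le s<\min(\frac34,2H_0+H_1-\frac54)$. If $\delta$ is small enough, there is $\theta>0$ such that, for all $n\ge0$ and $T\in(0,1]$,
\[
\E\,d(\bPsi^{n+1,T},\bPsi^{n,T})\lesssim(2^{-n}T)^\theta .
\]
The bound is uniform if the factor $|\xi|^{\frac12-H_0}$ in \eqref{eq:noise} is replaced by any even function lying between $0$ and $|\xi|^{\frac12-H_0}$.
\end{proposition}

The proof is given in Section \ref{s:trees}.

\subsection{Deterministic control of the products}

\begin{proposition}\label{prop:det}
For every $s\ge0$ one has
\begin{align}
\|\cM(f,g)\|_{Y^s}&\lesssim\|f\|_{Z^s}\|g\|_{Z^s},\label{eq:d1}\\
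\|\cR(\Psi,z)\|_{Y^s}+\|I\cS(\Psi,z)\|_{Z^s}+\|I\cS(\Psi,z)\|_{E^r}&\lesssim\|\Psi\|_\cP\|z\|_{Z^s},\label{eq:d2}\\
\|\cB(\Psi,IG)\|_{Y^s}&\lesssim\|\Psi\|_\cP|G|_\circ,\label{eq:d3}\\
\|\cB(\Psi,I\cS(\Psi,\Psi'+z))\|_{Y^s}&\lesssim\kappa(\bPsi)^2\big(\|\Psi'\|_\cP+\|z\|_{Z^s}\big).\label{eq:d4}
\end{align}
\end{proposition}

These bounds are proved in Sections \ref{s:prelim} and \ref{s:prod}. In the proof of \eqref{eq:d4}, the expression is split into one term that is linear in $(R_N)$ and terms that are estimated as bilinear forms in the two copies of $\Psi$. Hence all four bounds apply to differences as well.

\subsection{Wellposedness of the projected equation}

\begin{theorem}\label{thm:wp}
There is $\kappa_0>0$ with the following property. Let $\bPsi$ be built from a noise $a\dot B^{(n)}$, $|a|\le1$, and a time $T\le1$, and assume that $\kappa=\kappa(\bPsi)\le\kappa_0$. Then the solution $U$ of the projected equation exists on $[0,T]$, and
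\begin{gather}
\sup_J\|U^{[J]}\|_{\mathcal C([0,T];H^1)}\le C(1+\Xi_n)^C,\label{eq:H1}\\
\|U-e^{-it\Delta}(\Psi+IQ)\|_{\mathcal C^\beta([0,T];H^r)}\lesssim\kappa^3 .\label{eq:cubic}
\end{gather}
If $\bPsi'$ is another such datum with the same $T$, then
\begin{equation}\label{eq:lip}
\big\|(U-e^{-it\Delta}\Psi)-(U'-e^{-it\Delta}\Psi')\big\|_{\mathcal C^\beta([0,T];H^r)}\lesssim d(\bPsi,\bPsi').
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:smooth}, $\|\Psi_{N,L}\|\lesssim\Xi_nN^{-5/2}L^{-1/2}$ if $L\le N^2/16$, and $\|\Psi_{N,L}\|\lesssim\Xi_nN^{-1/2}L^{-1}$ otherwise. Hence $\|\Psi\|_{Z^{3/2}}\lesssim\Xi_n$. By \eqref{eq:d1} and \eqref{eq:emb}, all the iterates \eqref{eq:iter} lie in $Z^{3/2}$, which justifies the expansions in blocks.

Put $v^{[J]}=\Psi+z^{[J]}$, $v^{[-1]}=0$, $G^{[0]}=0$ and
\[
G^{[J+1]}=Q^\circ+\cM(z^{[J]},z^{[J]})+\cR(\Psi,z^{[J]})+\cB(\Psi,z^{[J]}).
\]
We have the two identities
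\[
z^{[J]}=I\cS(\Psi,v^{[J-1]})+IG^{[J]},\qquad z^{[J+1]}=IQ+I\cS(\Psi,z^{[J]})+I\big(G^{[J+1]}-Q^\circ\big).
\]
We insert the first one into $\cB(\Psi,z^{[J]})$ and use the second one to estimate $z^{[J+1]}$. With $x_J=\|z^{[J]}\|_{Z^s}+\|z^{[J]}\|_{E^r}+|G^{[J]}|_\circ$ and $x_{-1}=0$, Proposition \ref{prop:det} gives
\[
x_{J+1}\le C\big(\kappa^2+\kappa x_J+x_J^2+\kappa^2(\kappa+x_{J-1})\big).
\]
If $\kappa_0$ is small, it follows that $x_J\lesssim\kappa^2$, and then that $\|z^{[J+1]}-IQ\|_{E^r}\lesssim\kappa^3$. For two data, the same norms $y_J$ of the differences satisfy $y_{J+1}\le C\kappa_0(y_J+y_{J-1})+Cd(\bPsi,\bPsi')$. Thus $y_J\lesssim d(\bPsi,\bPsi')$.

Next, \eqref{eq:d1} and \eqref{eq:emb} give, for $0\le s'\le\frac32$,
\[
\sup_J\big(\|z^{[J]}\|_{Z^{s'+\nu/2}}+\|z^{[J]}\|_{E^{s'-1/4}}\big)\lesssim\Big(\Xi_n+\sup_J\|z^{[J]}\|_{Z^{s'}}\Big)^2 .
\]
Starting from $s'=0$, we reach $s'=\frac32$ in finitely many steps. This proves \eqref{eq:H1}. Let $\Xi\ge1$ be any bound for its left side. Since $H^1$ is an algebra, iterating Duhamel's formula yields
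\begin{equation}\label{eq:fact}
\|U^{[J+1]}-U^{[J]}\|_{\mathcal C([0,T];H^1)}\le2\Xi\,(C\Xi)^J/J! .
\end{equation}
So $U^{[J]}$ converges to the solution $U$ on $[0,T]$. The bounds above pass to the limit and give \eqref{eq:cubic} and \eqref{eq:lip}.
\end{proof}

\subsection{Convergence of the renormalized solutions}

\begin{proof}[Proof of Theorem \ref{thm:main} and of Theorem \ref{thm:sharp}$(i)$]
We may assume that $r\ge-\frac14$, and we take $s=r+\frac14$.

\smallskip\noindent
\emph{Step 1: The projected equation.} By Proposition \ref{prop:sto}, the sum $\sum_{n\ge0}d(\bPsi^{n+1,T},\bPsi^{n,T})$ has expectation $O(T^\theta)$. It therefore tends to $0$ almost surely as $T\to0$ along dyadic values. For some random $T>0$, the sequence $\bPsi^{n,T}$ is thus Cauchy and satisfies $\kappa\le\kappa_0$. By \eqref{eq:lip}, $U^{(n)}$ converges on $[0,T]$ in the required sense. Negative times follow because $\overline{U^{(n)}(-t)}$ solves \eqref{eq:proj} with the time-reversed noises, which have the same joint law.

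Taking $T=1$, we also see that $\sup_n\kappa(\bPsi^{n,1})$ is finite almost surely. Multiplying the noise by $a_n$ multiplies $\kappa$ by $|a_n|$, so \eqref{eq:cubic} gives Theorem \ref{thm:sharp}$(i)$.

\smallskip
It remains to prove that $u^{(n)}-U^{(n)}\to0$ in $\mathcal C([-T,T];H^1)$, for \eqref{eq:ren} and for \eqref{eq:lin}. It suffices to consider large $n$, since finitely many values are handled by decreasing the time. We drop the index $n$. By \eqref{eq:H1}, the number $\Xi=2^{n^2}$ bounds $\Xi_n$ and the $H^1$ norms of all the $U^{[J]}$. Note that $\eps=e^{-\Xi^2}$. Since $U_0=\psi_0$, we have
\[
\cL U=(\overline U-\overline{\psi_0})U-\|\Pi U\|^2_{L^2}+\dot B .
\]

\smallskip\noindent
\emph{Step 2: Equation \eqref{eq:ren}.} The equation for $U^{[J_n]}$ and \eqref{eq:fact} give
\[
|M|\le\Xi^2,\qquad|\partial_tM|\lesssim\Xi^3,\qquad\big|M-\|\Pi U\|_{L^2}^2\big|\lesssim\Xi\eps .
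\]
Let $P(t)=\exp\big(2i\eps^{-1}\int_0^tM(t')\sin(t'/\eps^4)\,dt'\big)$. Then $|P|=1$, $|\partial_tP|\lesssim\Xi^2/\eps$, and an integration by parts gives $|P-1|\lesssim\Xi^3\eps^3$. Write $u=PV+\eps\sin(t/\eps^4)$. Equation \eqref{eq:ren} becomes
\[
\cL V=\overline P\big[(\overline u-\overline{\psi_0})u-M+M\cos(2t/\eps^4)+\dot B\big].
\]
The time integral of $M\cos(2t/\eps^4)$ is $O(\Xi^3\eps^4)$. Estimating it either directly or after an integration by parts, we find that the $k$-th coefficient of the Duhamel integral of $(\overline P-1)\dot B$ is
\[
\lesssim\Xi^4\jb k^{-1}\min\big(\eps^3,\eps^{-1}\jb k^{-2}\big)\le\Xi^4\eps\jb k^{-2}.
\]
Hence, as long as $\|V-U\|_{H^1}\le1$,
\[
\|(V-U)(t)\|_{H^1}\le C\Xi^5\eps+C\Xi\Big|\int_0^t\|V-U\|_{H^1}\Big| .
\]
Gronwall's lemma gives the bound $C\Xi^5e^{C\Xi-\Xi^2}$, which tends to $0$. So $u$ exists on $[-T,T]$ and $u-U\to0$.

\smallskip\noindent
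\emph{Step 3: Equation \eqref{eq:lin}.} The function $y=u_0-\psi_0$ solves
\[
i\partial_ty=\eps^{-1}y+\overline y\,u_0+\|\Pi u\|_{L^2}^2 .
\]
As long as $\|u-U\|_{H^1}\le1$, the last term and its derivative are $O(\Xi^3)$. After an integration by parts, its contribution to $y$ is $O(\Xi^3\eps)$. Moreover,
\[
\cL\Pi(u-U)=\Pi\big[(\overline u-\overline{\psi_0})u-(\overline U-\overline{\psi_0})U\big].
\]
So $u-U$ satisfies the same integral inequality as $V-U$ in Step 2, and we conclude in the same way.
\end{proof}

\section{Preliminary estimates and deterministic controls}\label{s:prelim}

\subsection{Interaction of three blocks}

We have
\[
\widehat{\cM(f,g)}(k,\la)=\frac{\mathbf 1_{k\ne0}}{2\pi}\sum_{j\ne0}\int\widehat f(k+j,\la_1)\overline{\widehat g(j,\la_2)}\,d\la_1,\qquad\la=\la_1-\la_2+2kj .
\]
We study $F=\cM(f_{N_1,L_1},g_{N_2,L_2})_{N_3,L_3}$. Let $N$ and $K$ be the largest and the smallest of the $N_i$. Let $\Lmax\ge\Lmed\ge L_{\min}$ be the ordered $L_i$, and put $S=N_1L_1N_2L_2$. If $F\ne0$, the two largest $N_i$ are comparable and
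\begin{equation}\label{eq:res}
\Lmax\gtrsim N_2N_3\gtrsim KN,\qquad L_3\lesssim L_1+L_2+N_2N_3 .
\end{equation}
We will use the following fact repeatedly: once one of the three frequencies $k+j$, $j$, $k$ is fixed, the integer $kj$ takes each value at most twice.

\begin{lemma}\label{lem:sum}
If every triple of blocks satisfies $\|F\|\le(N_1N_2)^{-s}S^{-\nu}\gamma(N_3,L_3)$, then the sum over all triples has norm $O(1)$ in $Y^s$.
\end{lemma}

\begin{proof}
We have $N_1N_2\gtrsim N_3$ and $L_1L_2L_3\gtrsim N_3$, so $S\gtrsim N_3^2/L_3$. By \eqref{eq:res}, also $S\gtrsim L_3^{1/2}$. Finally, the sum of $S^{-\nu}$ over the dyadic quadruples with $S\ge X$ is $O(X^{-3\nu/4})$.
\end{proof}

In view of this lemma, in Sections \ref{ss:zz} and \ref{ss:reg} we drop the factors $N_i^{-s}$, $(N_iL_i)^{-\nu}$ and $(N_iL_i)^{-\delta}$ attached to the inputs, and we aim at $\|F\|\lesssim\gamma(N_3,L_3)$. The pair $\{a,b\}$ always equals $\{1,2\}$.

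\subsection{Proof of (\ref{eq:d1})}\label{ss:zz}

We start from the standard bound
\[
\|F\|\lesssim L_{\min}^{1/2}\min(K,\Lmed)^{1/2}\|f_{N_1,L_1}\|\,\|g_{N_2,L_2}\| .
\]
The version with $K$ is Young's inequality in each variable. For the version with $\Lmed$, argue by duality and fix the variables of the block of largest modulation. The remaining variables lie in a set of measure $O(L_{\min}\Lmed)$, and Cauchy--Schwarz applies. Inserting the sizes $\zeta(N_i,L_i)$ and using $\omega(N_a,L_a)\le\Lmax^{1/2}\zeta(N_a,\Lmax)$, we obtain, whenever $L_b\le\Lmed$,
\begin{equation}\label{eq:zz}
\|F\|\lesssim L_3^{1/2}\,\zeta(N_a,KN)\,\min(1,K/\Lmed)^{1/2}\,\omega(N_b,\Lmed).
\end{equation}

Suppose that we can choose $(a,b)$ with $L_b\le\Lmed$ and $N_a\ge N/8$. Then $KN\sim N_bN_3$, and \eqref{eq:W2} gives
\[
\|F\|\lesssim L_3^{1/2}(KN)^{-1/4}N_b^{1/4}\sim L_3^{1/2}N_3^{-1/4}.
\]
Otherwise, the input of larger modulation has $N_a=K$ and $L_a=\Lmax$. Then $N_b\sim N_3\sim N$ and $\Lmed\ge L_3$, and \eqref{eq:zz} gives
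\[
\|F\|\lesssim L_3^{1/2}K^{-1/2}K^{1/2}\zeta(N_3,L_3)=\omega(N_3,L_3).
\]
Both bounds are $\lesssim\gamma(N_3,L_3)$ by \eqref{eq:W1}. \qed

\section{Estimates on the products with the linear solution}\label{s:prod}

\subsection{Proof of (\ref{eq:d2})}\label{ss:reg}

Let $(N_a,L_a)$ be the block of $\Psi$ and $(N_b,L_b)$ that of $z$, both normalized. The $L^\infty$ bound in \eqref{eq:P} gives
\begin{equation}\label{eq:inf}
\|F\|\lesssim N_a^{3/4}\min(L_a,N_a^2)^{-1/2}\zeta(N_b,L_b).
\end{equation}
If $L_a>N_a^2/16$, this is $\lesssim N_a^{-1/4}N_b^{1/4}\lesssim N_3^{1/4}$, which suffices. We assume from now on that $L_a\le N_a^2/16$.

We also use Schur's test. Put $L_{ab}=\max(L_a,L_b)$ and $L_{a3}=\max(L_a,L_3)$. The map from $\widehat z$ to $\widehat F$ has a kernel of size $N_a^{1/4}/L_a$. For a fixed output, the kernel is supported on a set of measure $\lesssim\min(L_a,L_b)\min(N_b,L_{ab})$. For a fixed input, it is supported on a set of measure $\lesssim\min(L_a,L_3)\,\#$. Here $\#$ is the maximal number of $k$ for which $2kj$ lies in an interval of length $O(L_{a3})$, the frequency of $z$ being fixed. With \eqref{eq:W2}, this gives
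\begin{equation}\label{eq:schur}
\|F\|\lesssim N_a^{1/4}L_3^{1/2}\Big(\frac\#{L_{a3}}\Big)^{1/2}\Theta,\qquad
\Theta=\min\big(N_b^{1/4},N_b^{1/2}\zeta(N_b,L_{ab})\big).
\end{equation}
We always have $\#\lesssim L_{a3}$.

\smallskip\noindent
\emph{Case 1: $N_b>N_a/16$ and $N_3>cN_a$.} Here $N_b\sim N_3\sim N$ and $N_a\sim K$. We use \eqref{eq:inf} and \eqref{eq:res}.
\begin{itemize}
\item If $L_a=\Lmax$, then $\|F\|\lesssim K^{3/4}(KN)^{-1/2}N^{1/4}\le1$.
\item If $L_b=\Lmax$, then $\|F\|\lesssim K^{3/4}(KN)^{-1/4}\le N^{1/4}$.
\item If $L_3=\Lmax$, then $K\lesssim\min(N,L_3/N)$, so $\|F\|\lesssim K^{3/4}N^{1/4}\lesssim\gamma(N_3,L_3)$.
\end{itemize}

\smallskip\noindent
\emph{Case 2: $N_b\le N_a/16$.} Here $N_b=K$ and $N_a\sim N_3\sim N$. By \eqref{eq:inf}, $\|F\|\lesssim N^{3/4}K^{1/4}\le N$. This is $\lesssim\gamma(N_3,L_3)$ when $L_3\gtrsim N^2$. There are three subcases.

(a) Suppose that $L_a>cN_a$, and use \eqref{eq:inf}. If $L_a$ or $L_b$ is the largest modulation, then $\|F\|\lesssim N^{1/4}$. If $L_3$ is, then $\|F\|\lesssim(KN)^{1/4}\lesssim\gamma(N_3,L_3)$.

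(b) Suppose that $L_a\le cN_a$ and $a=2$. Then $\Lmax\gtrsim N^2$, so we may assume that $L_{ab}\gtrsim N^2$. This gives $\Theta\lesssim1$. With $k+j$ fixed, the derivative of $kj$ with respect to $k$ has size $N$, so $\#\lesssim1+L_{a3}/N$. Thus \eqref{eq:schur} gives $\|F\|\lesssim N^{1/4}+L_3^{1/2}N^{-1/4}$, which suffices.

(c) Suppose that $L_a\le cN_a$ and $a=1$. These are the triples of $\cS$. If $L_{ab}\gtrsim KN$, then $\Theta\lesssim1$ and \eqref{eq:schur} gives $\|F\|\lesssim N^{1/4}L_3^{1/2}$. Otherwise $L_3\gtrsim KN$, and the same bound follows from $\|F\|\lesssim N^{3/4}K^{1/4}$. Restoring the dropped factors and summing, we get
\[
\|\cS(\Psi,z)_{N,L}\|\lesssim N^{-s-\delta}\min\big(N,N^{1/4}L^{1/2}\big)\lesssim N^{\frac14-s}L^{\frac12}(NL)^{-\delta/3}.
\]
This implies the two bounds on $I\cS$.

\smallskip\noindent
\emph{Case 3: $N_3\le cN_a$.} Here $N_3=K$ and $N_a\sim N_b\sim N$. The triples of $\cB$ have been removed, so $L_{a3}>cN_a$. With the frequency of $z$ fixed, the derivative of $kj$ with respect to $k$ again has size $N$. Hence $\#/L_{a3}\lesssim1/N$ and $\|F\|\lesssim N^{-1/4}L_3^{1/2}\Theta$. If $L_{ab}\gtrsim KN$, then $\Theta\lesssim N^{1/4}K^{-1/4}$ and $\|F\|\lesssim L_3^{1/2}K^{-1/4}$. Otherwise $L_3\gtrsim KN\ge K^2$, and $\|F\|\lesssim L_3^{1/2}\sim\gamma(K,L_3)$. \qed

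\subsection{Proof of (\ref{eq:d3}) and (\ref{eq:d4})}

Fix $N$ and $K,L\le cN$, and normalize the inputs. We consider
\[
F^+=\cM(A_N,z)_{K,L},\qquad F^-=\cM(z,A_N)_{K,L}.
\]
We will show that $\|F^\pm\|\lesssim N^{-\delta/2}K^{-s}\gamma(K,L)$. Summation over $N\ge\max(K,L)$ then gives the bounds in $Y^s$. Each estimate below contains either a factor $A_N$, which supplies $N^{-\delta-s}$, or the factors $R_N$ and $v_{\pm k}$, which supply $N^{-\delta}K^{-s}$. We drop these gains, so that $|\widehat{A_N}|\lesssim N^{1/4}\jb\la^{-1}$, and we write $\lessapprox$ for inequalities up to an arbitrarily small power of $N$. By \eqref{eq:W1}, it suffices to prove
\begin{equation}\label{eq:goal}
\|F^\pm\|\lessapprox K^{1/4}+K^{-1/4}L^{1/2}.
\end{equation}

Let $(k,\la)$, $(p,\la_1)$ and $(q,\mu)$ be the variables of $F^\pm$, $A_N$ and $z$. Then $q=p\mp k$ and
\[
\mu=2kq+\la_1-\la\quad\text{for }F^+,\qquad\mu=-2kp+\la_1+\la\quad\text{for }F^- .
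\]
Since $|\la|,|\la_1|\le2cN$, we have $|q|\sim N$, $|\mu|\sim KN$ and $\jb\mu\le2^{-15}N^2$. By \eqref{eq:m},
\begin{equation}\label{eq:mexp}
m(\mu)=\mp\frac1{2kp}+O\Big(\frac{K^2+L+|\la_1|}{K^2N^2}\Big).
\end{equation}

\smallskip\noindent
\emph{Step 1: $z=IG$.} Only $O(1)$ blocks of $G$ contribute, and they lie in the range of $|\cdot|_\circ$. The relevant part of $z$ thus has norm $\lesssim(KN)^{-1}N^{1/4}K^{3/4}$. For a fixed output, the kernel has integral $\lessapprox N^{5/4}$. For a fixed input, only $O(1)$ values of $k$ occur, so it has integral $\lessapprox N^{1/4}$. Schur's test gives $\|F^\pm\|\lessapprox K^{-1/4}$. This proves \eqref{eq:d3}.

\smallskip
Now let $z=I\cS(\Psi,v)$, where $v$ has norm one in $\cP$ or in $Z^s$. Let $(l,\la')$ be the variables of $v$, and put $e=l\mp k$. The inner copy of $\Psi$ has variables $(p+e,\la_2)$, with $|p+e|\sim N$ and $|\la_2|\lesssim N$. From $\mu=\la_2-\la'+2ql$ we get
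\[
\la'=\la+\la_2-\la_1+2qe\quad\text{for }F^+,\qquad\la'=-\la+\la_2-\la_1+2qe-2k^2\quad\text{for }F^- .
\]

\smallskip\noindent
\emph{Step 2: The terms with $e\ne0$.} Their contribution to $|\widehat{F^\pm}(k,\la)|$ is at most
\[
\frac C{KN^{1/2}}\iint_{|\la_1|,|\la_2|\lesssim N}\frac{\Sigma\;d\la_1d\la_2}{\jb{\la_1}\jb{\la_2}},\qquad\Sigma=\sum_{|q|\sim N}\ \sum_{0<|e|\lesssim N}|\widehat v(e\pm k,\la')| .
\]
Only $O(\log^2N)$ blocks $(N',L')$ of $v$ occur, all with $N'\lesssim N$. Fix one of them, and fix $k,\la_1,\la_2$. By the divisor bound applied to $qe$, for each $\la$ the sum $\Sigma$ has $\lessapprox\min(L',NN')$ nonzero terms. Note that
\[
\min(L',NN')\frac{\omega(N',L')}{L'}\le\min(L',NN')^{1/2}\zeta(N',L')\le\omega(N',NN')\lesssim N^{1/2}.
\]
If $v\in\cP$, then $|\widehat v|\lesssim\omega(N',L')/L'$, so $\Sigma\lessapprox N^{1/2}$. If $v\in Z^s$, we apply Cauchy--Schwarz. For fixed $e$, the translates of $\{|\la|\le2L\}$ by the integers $2qe$ overlap $O(L)$ times. Therefore
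\[
\int_{|\la|\le2L}\Sigma^2\,d\la\lessapprox\min(L',NN')\,L\,\zeta(N',L')^2\lesssim NL .
\]
In both cases $\|\Sigma\|_{L^2(|\la|\le2L)}\lessapprox(NL)^{1/2}$. Summing in $k$, these terms contribute $\lessapprox K^{-1/2}L^{1/2}$ to $\|F^\pm\|$.

\smallskip\noindent
\emph{Step 3: The terms with $e=0$.} Both copies of $\Psi$ are now $A_N$, at the same frequency $p$. The leading term of \eqref{eq:mexp} gives the $(K,L)$ block of the function with coefficients
\[
-\frac1{2k}R_N(t)v_k(t)\quad\text{for }F^+,\qquad\frac1{2k}R_N(t)e^{-2ik^2t}\overline{v_{-k}(t)}\quad\text{for }F^- .
\]
For both types of $v$, the part of $v$ at frequencies $\jb k\sim K$ has $L^2$ norm $\lesssim K^{3/4}$. Bounding the Fourier transform in time by the $L^1_t$ norm, we get a contribution $\lesssim L^{1/2}K^{-1}K^{3/4}$.

The error in \eqref{eq:mexp} contributes to $|\widehat{F^\pm}(k,\la)|$ at most
\[
\frac C{K^2N^{1/2}}\iint_{|\la_1|,|\la_2|\lesssim N}\frac{K^2+L+|\la_1|}{\jb{\la_1}\jb{\la_2}}\,|\widehat v(\pm k,\la')|\,d\la_1d\la_2 .
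\]
By Minkowski's inequality, the part $K^2+L$ has norm
\[
\lessapprox K^{-2}N^{-1/2}(K^2+L)K^{3/4}\le K^{1/4}+K^{-5/4}L^{1/2}.
\]
By Cauchy--Schwarz in $\la_1$, the part $|\la_1|$ is pointwise $\lessapprox K^{-2}\|v_{\pm k}\|_{L^2}$, so it has norm $\lessapprox K^{-5/4}L^{1/2}$. This proves \eqref{eq:goal}, and hence \eqref{eq:d4}. \qed

\section{Study of the tree-elements}\label{s:trees}

We prove Proposition \ref{prop:sto}. For a single block we put $S=NL$, for $R_N$ we put $S=N$, and for a triple $S$ is as in Section \ref{s:prelim}. The symbol $\lessapprox$ now allows an arbitrarily small power of $S$. All bounds are uniform in $n$ and $T$.

\subsection{Covariance estimates}

Let $E_T(y)=\int_0^Te^{iyt}dt$ and $D(y)=\frac1{2\pi}\int_0^{2\pi}e^{iyx}dx$. The functions $E_T$, $E_T'$ and $D$ are $O(\jb y^{-1})$. We have $\widehat\Psi(k,\la)=m(\la)g(k,\la+k^2)$, where $g$ is Gaussian, $\overline{g(k,\tau)}=g(-k,-\tau)$, and, up to a constant,
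\[
\E\big[g(k,\tau)\overline{g(k',\tau')}\big]=\Gamma_0(\tau,\tau')\Gamma_1(k,k'),
\]
\[
\Gamma_0(\tau,\tau')=\int w_0(\xi)E_T(\xi-\tau)\overline{E_T(\xi-\tau')}\,d\xi,\qquad\Gamma_1(k,k')=\int w_1(\eta)D(\eta-k)\overline{D(\eta-k')}\,d\eta .
\]
Here $0\le w_0(\xi)\le|\xi|^{1-2H_0}$ and $w_1(\eta)=|\eta|^{1-2H_1}\mathbf 1_{|\eta|\le2^n}$.

\begin{lemma}\label{lem:cov}
$(i)$ For $|y|,|y'|\lesssim S^2$ and $\ell\in\{0,1\}$,
\[
|\Gamma_\ell(y,y')|\lessapprox(\jb y\jb{y'})^{\frac12-H_\ell}\rho(y,y'),\qquad\rho(y,y')=\jb{y-y'}^{-1}+(\jb y\jb{y'})^{-\frac12}.
\]
Moreover $\rho(y,y')\le2\jb{y-y'}^{-1/2}$. On this range, the kernel $\rho$ has operator norm $\lessapprox1$ on $L^2$ and on $\ell^2$.

$(ii)$ For $k\ne0$, the sum of $|\Gamma_1(k+j,j)|$ over $\jb{k+j}\sim N_1$, $\jb j\sim N_2$ is $\lessapprox(N_1N_2)^{\frac12-H_1}$.
\end{lemma}

\begin{proof}
$(i)$ We must bound $\int h_yh_{y'}$, where $h_y(\xi)=(|\xi|/\jb y)^{\frac12-H_\ell}\jb{\xi-y}^{-1}$. Split $h_y$ into a near part, where $\jb y/2\le|\xi|\le2\jb y$, and a far part. The near part is $O(\jb{\xi-y}^{-1})$ and has $L^1$ norm $\lessapprox1$. The far part is $\lesssim(|\xi|/\jb y)^{\frac12-H_\ell}(|\xi|+\jb y)^{-1}$. Since $|\frac12-H_\ell|<\frac12$, it is $O((|\xi|\jb y)^{-1/2})$ and has $L^2$ norm $O(\jb y^{-1/2})$. Two near parts give the first term of $\rho$, and the other pairs give the second. For the operator bound, use Young's inequality for the first term and note that the second has rank one.

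$(ii)$ If $|k|>N_2/16$, this follows from $(i)$, as there are $O(\min(N_1,N_2))$ terms. Otherwise $N_1\sim N_2$. By Plancherel's identity, $\int D(\eta-k)\overline{D(\eta)}\,d\eta=0$, so
\[
\Gamma_1(k+j,j)=\int\big(w_1(\eta+j)-w_1(j)\big)D(\eta-k)\overline{D(\eta)}\,d\eta .
\]
The region $|\eta|>N_2/4$ contributes $O(N_2^{-2H_1})$ for each $j$. If $|\eta|\le N_2/4$, then $\sum_j|w_1(\eta+j)-w_1(j)|\lesssim\jb\eta N_2^{1-2H_1}$, because $w_1$ has variation $O(N_2^{1-2H_1})$ on the relevant intervals. The remaining integral in $\eta$ is logarithmic.
\end{proof}

The standard deviation of $\widehat\Psi(k,\la)$ is thus $\lessapprox\phi(k,\la)$, where
\[
\phi(k,\la)=\jb\la^{-1}\jb k^{\frac12-H_1}\jb{\la+k^2}^{\frac12-H_0}.
\]
We claim that, for some $\delta_0>0$, on the block $(N,L)$,
\begin{equation}\label{eq:env}
\phi\lesssim(NL)^{-\delta_0}\mathsf e(N,L),\qquad\|\phi(k,\cdot)\|_{L^2(\jb\la\sim L)}\lesssim(NL)^{-\delta_0}\mathsf q(N,L).
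\end{equation}
If $L\le N^2/16$, then $\phi\sim N^{\frac32-2H_0-H_1}/L$, and both bounds follow from $s<2H_0+H_1-\frac54$. If $L>N^2/16$, the left sides divided by $\mathsf e$ and by $\mathsf q$ are respectively
\[
\lesssim N^{1-H_1}L^{-\min(H_0,\frac12)}\lesssim L^{-\min(\frac{H_1}2,\frac18)}\quad\text{and}\quad\lesssim N^{\frac54+s-H_1}L^{-H_0}\lesssim L^{\frac12(\frac54+s-2H_0-H_1)} .
\]
This proves the claim.

To pass from variances to suprema, we use the following standard argument. Let $X$ lie in the Wiener chaoses of order at most two and have frequencies $O(S^C)$. Suppose that its second moment is at most $V^2$, both at each point and after integration. Hypercontractivity gives $\E\|X\|_{L^p}^p\lesssim_pV^p$ for every $p\geq 2$. Bernstein's inequality then gives $\E\|X\|_{L^\infty}^2\lessapprox V^2$. This also holds for Hilbert-valued $X$.

\subsection{The linear solution and the sums $R_N$}

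By Lemma \ref{lem:cov}$(i)$, the variance of $e^{-it\Delta}\Psi_{N,L}(t,x)$ and the moment $\E\|\Psi_{N,L}\|^2$ are $\lessapprox$ the squared $L^2$ norm of $\phi$ on the block. Next, $\partial_\tau g$ obeys the same variance bound as $g$. Sobolev's inequality on unit intervals and Gaussian moments then show that the supremum of $|\widehat\Psi|/\phi$ on the block is $\lessapprox1$ in $L^2(\Omega)$. By \eqref{eq:env}, both inequalities in \eqref{eq:P} hold in $L^2(\Omega)$, with $\delta_0$ in place of $\delta$ and with $\lessapprox$ in place of $\le$.

We have $\Gamma_1(p,p)=\Gamma_1(-p,-p)$, and the other factors depend only on $p^2$. So $\E|(A_N)_p(t)|^2$ is even in $p$, and $\E R_N=0$. Apply Wick's formula to the variance of $\widehat{R_N}(\la)$. In each pairing, bound one covariance by means of $\rho\le2$ and the other by means of the operator norm of $\rho$. This gives
\[
\E\|R_N\|_{L^2}^2\lessapprox\sum_{\jb p\sim N}p^{-2}\|\phi(p,\cdot)\|^4_{L^2(|\la|\le2cN)}\lesssim N^{-4\delta_0}.
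\]

\subsection{The second-order tree}

Let $F=\cM(\Psi_{N_1,L_1},\Psi_{N_2,L_2})_{N_3,L_3}$ and $\widetilde F=F-\E F$. Put $\mathsf e_i=\mathsf e(N_i,L_i)$ and $\mathsf q_i=\mathsf q(N_i,L_i)$. We drop the factor $S^{-\delta_0}$ supplied by \eqref{eq:env}.

\smallskip\noindent
\emph{Step 1: The centred part.} We have
\[
\E\|\widetilde F\|^2+L_3^2\sup_t\E\|I\widetilde F(t)\|_{L^2_x}^2\lessapprox V^2:=\sum_{k,j}\iint\phi(k+j,\la_1)^2\phi(j,\la_2)^2\,d\la_1d\la_2,
\]
where the variables, including $\la=\la_1-\la_2+2kj$, are restricted to the three blocks. For the first term, apply Wick's formula at fixed $(k,\la)$, as for $R_N$. For the second, apply it at fixed $(k,t)$ and use the operator bound for both covariances. There are $O(KN)$ pairs $(k,j)$, so
\begin{equation}\label{eq:V}
V\lesssim(KN)^{1/2}\mathsf q_1\mathsf q_2\qquad\text{and}\qquad V\lesssim(KN)^{1/2}L_3^{1/2}\mathsf e_a\mathsf q_b .
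\end{equation}
We claim that:
\begin{enumerate}
\item[(A)] $V\lesssim N^{-s}L_3\zeta(N_3,L_3)$ for all triples;
\item[(B)] $V\lesssim\gamma(N_3,L_3)$ if $L_3\le2^{-10}N_3^2$ and the triple does not belong to $\cS$.
\end{enumerate}
Recall from \eqref{eq:W1} that $\gamma\le L\zeta$, so a bound by $N^{-s}\gamma(N_3,L_3)$ gives both claims.

Suppose that $L_3=\Lmax$. The first bound in \eqref{eq:V} gives $V\lesssim N^{-s}(KN)^{1/2}(N_1N_2)^{1/4}$. This is $\lesssim N^{-s}L_3^{3/4}$ if $N_3\sim N$, and $\lesssim N^{-s}L_3N_3^{-1/2}$ otherwise. So (A) holds. In the situation of (B), the inequality $|kj|\le3L_3$ forces $N_2\le N_1/16$. Hence $L_1>cN_1$, $\mathsf q_1\lesssim N^{-1/4}$, and $V\lesssim K^{3/4}N^{1/4}\lesssim\gamma(N_3,L_3)$.

Suppose that $L_a=\Lmax$ and $N_a>N_b/16$. Then $N_a\sim N$ and $KN\sim N_bN_3$. Since $s<\frac34$, both forms of $\mathsf e$ give $\mathsf e_a\lesssim(KN)^{-3/4}(K/N)^s$. Also $\mathsf q_b\le N_b^{1/4}K^{-s}$. Thus $V\lesssim N^{-s}L_3^{1/2}N_3^{-1/4}$, which suffices.

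Suppose finally that $L_a=\Lmax$ and $N_a\le N_b/16$. Then $N_a=K$, $N_3\sim N$ and $\mathsf e_a\lesssim(KL_a)^{-1/2}$, so $V\lesssim(N/L_a)^{1/2}L_3^{1/2}\mathsf q_b$. If $a=1$, then $L_a\gtrsim N^2$ and $V\lesssim N^{-s}L_3^{1/2}N^{-1/4}$, which suffices. If $a=2$, then $V\lesssim L_3^{1/2}\mathsf q_1$, which gives (A). Outside $\cS$ we have $\mathsf q_1\lesssim N^{-1/4}$, which gives (B).

\smallskip\noindent
\emph{Step 2: The mean.} In $\E\widehat F(k,\la)$, the two arguments of $\Gamma_0$ differ by $\la+k^2$. Both parts of Lemma \ref{lem:cov}, with Cauchy--Schwarz in $\la_1$, give
\[
|\E\widehat F(k,\la)|\lessapprox\jb{\la+k^2}^{-1/2}\,\mathsf q_1\mathsf q_2 .
\]
Moreover $\mathsf q_1\mathsf q_2\lesssim N^{-s}\omega(N_3,L_3)$. Indeed, if $L_3=\Lmax$, then $(N_1N_2)^{1/4}\lesssim\max(L_3^{1/4},(L_3/N_3)^{1/2})$. If $L_a=\Lmax$, then $N^s\mathsf q_1\mathsf q_2$ is $O(1)$ when $N_a\sim N$, and $O(N_3^{1/4})$ otherwise. On the output block, $\jb{\la+k^2}^{-1/2}$ has $L^2$ norm $\lessapprox\min(L_3/N_3,N_3)^{1/2}$. Since $\min(L/N,N)^{1/2}\omega\le\gamma$, we obtain
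\[
\|\E F\|\lessapprox N^{-s}\gamma(N_3,L_3),\qquad\|I\,\E F\|_{L^\infty_tL^2_x}\lessapprox N_3^{\frac14-s}.
\]

\subsection{Proof of Proposition \ref{prop:sto}}

Recall that $N_3L_3\lesssim S^3$ and $\zeta(N,L)\le N^{1/4}$. Choose $\delta$ small compared with $\delta_0$. The estimates above bound $d(\bPsi^{n+1,T},\bPsi^{n,T})$ by a sum of random variables $X$, indexed by blocks, by triples, or by $N$, with
\[
\|X\|_{L^2(\Omega)}\lesssim S^{-\delta_0/2}.
\]
We also have a crude bound. For small $\theta_0>0$, one has $|E_T(y)|+|E_T'(y)|\lesssim T^{\theta_0}\jb y^{\theta_0-1}$, and $1\le2^{-n\theta_0}(\jb\xi\jb\eta)^{2\theta_0}$ outside $D_n$. So, between $n$ and $n+1$, the increments of $g$ and $\partial_\tau g$ have standard deviation $\lesssim S^C(2^{-n}T)^{\theta_0/2}$. Each $X$ is a seminorm of the increment of a linear or bilinear expression in $g$, involving only frequencies $O(S^C)$. Therefore
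\[
\|X\|_{L^2(\Omega)}\lesssim S^{C}(2^{-n}T)^{\theta_0/2}.
\]
A suitable geometric mean of the two bounds is $S^{-\delta_0/4}(2^{-n}T)^\theta$, which is summable. We have used nothing about $w_0$ beyond its symmetry and its upper bound, so the last assertion holds too. \qed

\section{Optimality of the threshold}

We prove Theorem \ref{thm:sharp}$(ii)$. Put $\alpha=\frac32-2H_0-H_1\ge\frac14$ and $\mathsf N=2^n$. Fix $T\in(0,1]$, and let $t_0=T/2$ and $h=1/(100\mathsf N)$. With $Q$ built from $\Psi^{n,1}$ and amplitude one, consider
\[
X_n=\int_{t_0}^{t_0+h}Q_1(t)\,dt=\int_{t_0}^{t_0+h}e^{-it}\sum_{j\ne0}\psi^{(n)}_{j+1}\overline{\psi^{(n)}_j}\,dt .
\]

\begin{lemma}\label{lem:var}
For large $n$, $\E|X_n-\E X_n|^2\gtrsim_T\mathsf N^{4\alpha-1}$.
\end{lemma}

\begin{proof}
Write $y=(\xi,\eta)$. Up to a constant, the variance is the squared $L^2(D_n\times D_n)$ norm of
\[
|\xi\xi'|^{\frac12-H_0}|\eta\eta'|^{\frac12-H_1}\big(\mathcal K(y,y')+\mathcal K(-y',-y)\big),
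\]
where
\[
\mathcal K(y,y')=\int_{t_0}^{t_0+h}\sum_{j\ne0}e^{2ijt}E_t\big(\xi-(j+1)^2\big)\overline{E_t(\xi'-j^2)}\,D(\eta-j-1)\overline{D(\eta'-j)}\,dt .
\]
For an integer $p\in[\mathsf N/4,\mathsf N/2]$, restrict $(y,y')$ to the box of half-width $\frac14$ centred at $((p+1)^2,p+1,p^2,p)$. There the weight is comparable to $\mathsf N^{2\alpha}$.

The term $j=p$ has modulus $\gtrsim_Th$, since its integrand is of size one and almost constant. The other terms add up to $O(h/\mathsf N)$. Indeed, $|E_t(\xi'-j^2)|\lesssim1/\mathsf N$ for $j\ne\pm p$, the factors $D$ are square summable in $j$, and $|D(\eta'+p)|\lesssim1/\mathsf N$. Likewise $\mathcal K(-y',-y)=O(h/\mathsf N^2)$. There are about $\mathsf N/4$ disjoint boxes, so the variance is $\gtrsim_T\mathsf N\cdot\mathsf N^{4\alpha}h^2$.
\end{proof}

The Carbery--Wright inequality \cite{CW} states that a nonzero real polynomial $X$ of degree two in Gaussian variables satisfies $\mathbb P(|X|\le\epsilon\|X\|_{L^2})\le C\epsilon^{1/2}$, with an absolute constant $C$. Applying it to the real or the imaginary part of $X_n$, we get
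\begin{equation}\label{eq:CW}
\mathbb P\big(|X_n|\le\epsilon\,\mathsf N^{2\alpha-\frac12}\big)\lesssim_T\epsilon^{1/2}.
\end{equation}
Now $-iX_n$ is the increment of $e^{-it}(U^{[1]}_1-\psi^{(n)}_1)$ over an interval of length $h\to0$. Since $\alpha\ge\frac14$, \eqref{eq:CW} rules out tightness in $\mathcal C([0,T])$.

We turn to the solutions. Given $\beta$, set
\[
\vartheta=\tfrac14\min(\beta,H_0),\qquad a_n=\mathsf N^{\frac14-\alpha-\vartheta},
\]
and define $H_0'\in(H_0,1)$ by $2H_0'+H_1=\frac54+\frac\vartheta8$. For $|\xi|\le\mathsf N^2$ we have
\[
a_n|\xi|^{\frac12-H_0}\le\mathsf N^{-7\vartheta/8}|\xi|^{\frac12-H_0'} .
\]
Apply Proposition \ref{prop:sto} with the indexes $(H_0',H_1)$, with $s=0$, and on the time interval $[0,1]$. It shows that the datum built from $a_n\dot B^{(n)}$ has $\kappa=O(\mathsf N^{-7\vartheta/8})$ in probability. By Theorem \ref{thm:wp}, $U^{(n),a_n}$ exists on $[0,1]$ with probability tending to one.

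By \eqref{eq:cubic}, the increment of $e^{-it}U_1^{(n),a_n}$ over $[t_0,t_0+h]$ equals
\[
-ia_n\int_{t_0}^{t_0+h}e^{-it}\dot B^{(n)}_1\,dt-ia_n^2X_n+O\big(\mathsf N^{-21\vartheta/8}\big),
\]
where the last bound holds in probability. The first term has standard deviation $O(h^{H_0})=O(\mathsf N^{-4\vartheta})$. Since $a_n^2\mathsf N^{2\alpha-1/2}=\mathsf N^{-2\vartheta}$, \eqref{eq:CW} shows that the second term exceeds $2\mathsf N^{-5\vartheta/2}$ in modulus with probability tending to one. So the increment exceeds $\mathsf N^{-5\vartheta/2}$ in modulus with probability tending to one, while $h^\beta\le\mathsf N^{-4\vartheta}$. The $\mathcal C^\beta([0,T])$ norm therefore tends to infinity in probability. \qed

\begin{thebibliography}{99}

\bibitem{BT} I. Bejenaru and T. Tao: Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation. \emph{J. Funct. Anal.} \textbf{233} (2006), 228--259.

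\bibitem{Bo93} J. Bourgain: Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. \emph{Geom. Funct. Anal.} \textbf{3} (1993), 107--156.

\bibitem{Bo96} J. Bourgain: Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation. \emph{Comm. Math. Phys.} \textbf{176} (1996), 421--445.

\bibitem{CW} A. Carbery and J. Wright: Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} \textbf{8} (2001), 233--248.

\bibitem{De} A. Deya: On the 1d stochastic Schr\"odinger product. arXiv:2310.20281.

\bibitem{DFT} A. Deya, R. Fukuizumi and L. Thomann: Renormalization of a 1d quadratic Schr\"odinger model with additive noise. arXiv:2304.03114. Numbering refers to the revised version.

\bibitem{FOW} J. Forlano, T. Oh and Y. Wang: Stochastic nonlinear Schr\"odinger equation with almost space-time white noise. \emph{J. Aust. Math. Soc.} \textbf{109} (2020), 44--67.

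\bibitem{GIP} M. Gubinelli, P. Imkeller and N. Perkowski: Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi} \textbf{3} (2015), e6.

\bibitem{GKO} M. Gubinelli, H. Koch and T. Oh: Paracontrolled approach to the three-dimensional stochastic nonlinear wave equation with quadratic nonlinearity. arXiv:1811.07808.

\bibitem{Ki} N. Kishimoto: Sharp local well-posedness for the ``good'' Boussinesq equation. arXiv:1203.6374.

\bibitem{Liu} R. Liu: On the probabilistic well-posedness of the two-dimensional periodic nonlinear Schr\"odinger equation with the quadratic nonlinearity $|u|^2$. \emph{J. Math. Pures Appl.} \textbf{171} (2023), 75--101.

\bibitem{OO} T. Oh and M. Okamoto: Comparing the stochastic nonlinear wave and heat equations: a case study. \emph{Electron. J. Probab.} \textbf{26} (2021), no. 9, 1--44.

\bibitem{OT} T. Oh and N. Tzvetkov: On probabilistic ill-posedness. arXiv:2607.07628.

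\end{thebibliography}

\end{document}
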